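\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\A}{\mathbb{A}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\yav}{y_{\rm avg}}
\newcommand{\one}{\mathbf{1}}
\newenvironment{pf}[1]{\par\medskip\noindent{\bf Proof of #1:} }{\hfill$\Box$\par\medskip}

\begin{document}

\title{Request-Based Gossiping at the Optimal Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In distributed averaging, each agent in a network holds a number and all must learn the mean by communicating with neighbors. A gossiping protocol does this through pairwise averages, with no agent in two pairs at once. Liu, Mou, Morse, Anderson and Yu gave a deterministic request-based protocol which uses neither broadcasting nor global coordination, and which reduces the error by a constant factor every $O(mn^2)$ steps on a graph with $n$ vertices and $m$ edges. We show that on a star their protocol needs this many steps. We then present a deterministic request-based protocol which needs only $O(nD)$ steps, where $D$ is the diameter, and which uses at most $2n$ transmissions per step. The agents need no identifiers and no knowledge of the graph. For every $n$ and $D\geq2$, no gossiping protocol, even a centralized or probabilistic one, has a worst case bound of smaller order. On each individual graph, our guarantee is within a factor of the order of the maximum degree of the best possible, and such a factor is unavoidable for deterministic protocols of this kind.
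\end{abstract}

\section{Introduction}

Consider $n>1$ agents placed at the vertices of a simple, undirected, connected graph $\A$. Agent $i$ is given a real number $y_i$ and can communicate only with its neighbors. The {\em distributed averaging problem} asks for a procedure by which all agents learn
$$\yav=\frac1n\sum_{i=1}^ny_i .$$
We write $m$ for the number of edges of $\A$, $D$ for its diameter and $d$ for its maximum degree.

In a gossiping solution, the only permitted update is for two neighbors to replace their estimates by the mean of the two, and an agent has at most one partner at a time. Partners can be picked at random \cite{boyd}. Picking them deterministically is harder, because agents may end up waiting for one another forever. Such deadlocks have been avoided by a global ordering \cite{mehyar}, by a centralized schedule \cite{pieee}, and by having every agent broadcast its value to all of its neighbors at every step \cite{alex}.

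Liu, Mou, Morse, Anderson and Yu \cite{source} showed that none of these devices is needed. In their protocols each agent keeps a queue of its neighbors and contacts only the one in front, so a step costs at most $\frac52n$ transmissions. Their best guarantee is for their Protocol III. It serves every edge once in every $m$ steps, and as a consequence it converges at a rate no worse than
\begin{equation}\label{old}
\left(1-\frac{4}{n^2}\right)^{1/m}.
\end{equation}
The corresponding time constant, $O(mn^2)$, lies between $O(n^3)$ and $O(n^4)$.

Better bounds have since been obtained in the load balancing literature, but with broadcasting. Dinitz, Fineman, Gilbert and Newport \cite{dfgn} gave a probabilistic gossiping protocol with time constant $O(n^2\log n)$. Dinitz, Dolev and Kumar \cite{ddk} gave a deterministic algorithm with time constant $O(nD)$, and Gilbert, Meir, Paz and Schwartzman \cite{gmps} independently obtained $O(n^2)$ for time-varying graphs. All three need $2m$ transmissions per step. The two deterministic algorithms also let an agent trade with two neighbors at once, so they are not gossiping protocols.

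The purpose of this paper is to reach the time constant $O(nD)$ by deterministic gossiping, without broadcasting and within the transmission count of \cite{source}. Our main result, Theorem \ref{main}, replaces (\ref{old}) by
$$1-\frac{c}{\min\{nD,\;d/\mu\}},$$
where $c>0$ is an absolute constant and $\mu$ is the largest fraction of the squared error which one step of centralized gossiping can be guaranteed to remove. On every graph the order of the time constant improves by a factor of at least $mn/D$. For stars and complete graphs, it drops from $n^3$ and $n^4$ respectively to $n$. We also prove that the term $nD$ is optimal among all gossiping protocols, that the bound is optimal on every graph of bounded degree, and that the factor $d$ cannot be removed. The word ``optimal'' refers to order of magnitude and to gossiping; other kinds of updates, such as those with momentum \cite{linear}, can be faster.

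A new protocol is needed, because on a star the time constant of Protocol III really is of order $n^3$. We keep the preferred neighbors, requests and acceptances of \cite{source}, but we sort each queue by a priority and let agents decline gossips which would achieve too little. The price is that an agent stores two real numbers per neighbor and that a message may carry two real numbers instead of one.

Several ingredients come from earlier work. Preferring large disagreements is the idea behind greedy gossip \cite{gge} and the algorithms of \cite{dfgn,ddk,gmps}, whose analyses also sum disagreements along a shortest path. Splitting a constraint on two remote variables into two local ones, with transferable slack, is the idea of the demarcation protocol \cite{demarc}. We break symmetry with binary digits in the spirit of \cite{cv}, and we match along locally heaviest edges as in \cite{preis}. The main new ingredients are the rule for transferring slack and a Lyapunov function which pays for every contact that fails to produce a gossip.

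\section{Gossiping}

Agent $i$ has neighbor set $\N_i$ and a {\em gossip variable} $x_i(t)$ with $x_i(0)=y_i$. The labels $1,\ldots,n$ are not known to the agents; each has only a private numbering of its neighbors. A {\em multi-gossip} is a possibly empty set $\M$ of pairwise disjoint edges of $\A$. If it occurs at time $t$, then
$$x_i(t+1)=x_j(t+1)=\tfrac12\big(x_i(t)+x_j(t)\big),\qquad (i,j)\in\M,$$
and all other variables are unchanged. A {\em gossiping sequence} is any sequence $x(0),x(1),\ldots$ produced by multi-gossips, however they are chosen.

We measure the error in the Euclidean norm and set
$$V(t)=\|x(t)-\yav\one\|^2=\frac1n\sum_{a<b}\big(x_a(t)-x_b(t)\big)^2 .$$
If $\M$ occurs at time $t$, a direct computation gives
\begin{equation}\label{drop}
V(t)-V(t+1)=\frac12\sum_{(i,j)\in\M}\big(x_i(t)-x_j(t)\big)^2=\|x(t+1)-x(t)\|^2 .
\end{equation}
Accordingly, define
\begin{equation}\label{mu}
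\mu=\min_{f\perp\one,\;\|f\|=1}\;\;\max_{\M}\;\frac12\sum_{(i,j)\in\M}(f_i-f_j)^2 .
\end{equation}
Since $\A$ is connected, $\mu>0$, and by (\ref{drop}), $\mu\leq1$.

\subsection{Limits on Gossiping Sequences}

The following theorem sets the standard against which our protocol will be judged. It covers centralized and probabilistic protocols as well as distributed ones. Quadratic lower bounds on paths appear in \cite{fhs,dfgn}, and the use of monotone configurations in part (c) is as in \cite{fhs}.

\begin{theorem}\label{limits}
\begin{enumerate}
\item[(a)] For every $\A$ there is a nonzero $y$ with $\yav=0$ such that every gossiping sequence starting at $y$ satisfies $\|x(t)\|\geq\frac12\|y\|$ for all $t\leq1/(3\mu)$.
\item[(b)] Whenever $2\leq D<n$, there is a tree with $n$ vertices and diameter $D$ for which $1/\mu\geq nD/6$.
\item[(c)] If $\A$ is a path, there is a nonzero $y$ with $\yav=0$ such that every gossiping sequence starting at $y$ satisfies $\|x(t)\|\geq(\cos\frac{\pi}{n})^t\|y\|$ for all $t$.
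\end{enumerate}
\end{theorem}

\begin{pf}{Theorem \ref{limits}}
If $\M$ occurs at time $t$, then for any vector $f$,
\begin{equation}\label{test}
\langle f,x(t)\rangle-\langle f,x(t+1)\rangle=\frac12\sum_{(i,j)\in\M}(f_i-f_j)\big(x_i(t)-x_j(t)\big).
\end{equation}

(a) Let $y=f$ be a minimizer in (\ref{mu}). By the Cauchy--Schwarz inequality and (\ref{drop}), the right side of (\ref{test}) is at most $\sqrt{\mu(V(t)-V(t+1))}$. Sum over the first $t$ steps and apply Cauchy--Schwarz again. With $\nu=\|x(t)\|\leq1$, this gives
$$1-\nu\leq1-\langle f,x(t)\rangle\leq\sqrt{\mu t(1-\nu^2)} .$$
Hence $1-\nu\leq\mu t(1+\nu)$, and $\nu\geq\frac12$ if $\mu t\leq\frac13$.

(b) Take a path whose vertices have positions $0,1,\ldots,D$. Add $n-D-1$ leaves, divided as evenly as possible between leaves of position $0$ attached to vertex $1$ and leaves of position $D$ attached to vertex $D-1$. Let $f$ be the vector of positions minus its mean, and let $k=\lfloor(n-D-1)/2\rfloor$. Then
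$$\|f\|^2\geq\frac{D(D+1)(D+2)}{12}+\frac{kD^2}{2}\geq\frac{nD^2}{12}.$$
Each edge meets one of the vertices $1,\ldots,D-1$ and has $|f_i-f_j|=1$. Thus $\sum_{\M}(f_i-f_j)^2\leq D$ for every $\M$, and $\mu\leq6/(nD)$.

(c) Number the vertices along the path and let $y=f$ with $f_i=-\cos((i-\frac12)\pi/n)$. This vector is increasing, has mean zero, and satisfies $Lf=2(1-\cos\frac\pi n)f$, where $L$ is the Laplacian of the path. Gossips keep $x(t)$ nondecreasing in $i$. The sum in (\ref{test}) therefore cannot decrease when it is extended to all edges, and it then equals $\langle Lf,x(t)\rangle$. So $\langle f,x(t+1)\rangle\geq\cos(\pi/n)\langle f,x(t)\rangle$, which implies the claim.
\end{pf}

\section{Request-Based Gossiping}

In a request-based protocol, agent $i$ maintains a queue of its neighbors. The neighbor $i^*$ in front is its {\em preferred neighbor}. An agent initiates contact only with its preferred neighbor, although it may answer any agent which contacts it. A gossip takes place when a request is accepted.

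\subsection{Round-Robin Queues}

We first recall the two convergent protocols of \cite{source}. In both, agent $i$ requests a gossip with $i^*$ if $x_i>x_{i^*}$. If $x_i<x_{i^*}$, it accepts the requester nearest the front of its queue, if there is one. Agents who gossip move each other to the ends of their queues. The protocols differ in their treatment of ties. In Protocol II, agent $i$ moves $i^*$ to the end if $x_i=x_{i^*}$. In Protocol III, it moves to the end every neighbor with which it is in contact and whose value equals its own, together with its gossip partner, preserving their relative order.

The next result shows that on stars, (\ref{old}) has the right order.

\begin{proposition}\label{star}
Let $\A$ be a star with $n\geq4$ vertices. There are initial values and queues for which Protocols II and III both satisfy $\|x(t)-\yav\one\|\geq\kappa\varrho^t$ for all $t$, where $\kappa>0$ and $\varrho\geq1-40/(n-2)^3$.
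\end{proposition}

\begin{pf}{Proposition \ref{star}}
Let $N=n-1$. We first locate a root of
\begin{equation}\label{root}
\zeta^{N-1}(2\zeta-1)=1 .
\end{equation}
Write $\zeta=\varrho e^{\mathrm{i}\theta}$ with $0\leq\theta\leq2\pi/N$, so that $|2\zeta-1|^2=(2\varrho-1)^2+4\varrho(1-\cos\theta)$. The modulus of the left side of (\ref{root}) is strictly increasing in $\varrho\in[\frac12,1]$. It is less than $1$ at $\varrho=\frac12$ and, for $\theta>0$, greater than $1$ at $\varrho=1$. So it equals $1$ along a continuous curve $\varrho(\theta)$ with $\varrho(0)=1$. On this curve the argument $(N-1)\theta+\arg(2\zeta-1)$ starts at $0$ and is at least $N\theta$, so it reaches $2\pi$. This yields a nonreal root with $\varrho<1$. Since $|2\zeta-1|^2\leq1+2\theta^2$, we have $\varrho^{N-1}\geq e^{-\theta^2}$, and hence $\varrho\geq1-40/(n-2)^3$.

Put $z_t={\rm Re}(\alpha\zeta^t)$ for integers $t$, with $\alpha\in\mathbb{C}$ chosen outside a countable union of lines so that the $z_t$ are distinct. By (\ref{root}), $2z_{t+1}=z_t+z_{t+1-N}$. Give the center the value $z_0$ and the queue $1,\ldots,N$, and give leaf $a$ the value $z_{a-N}$. Read leaf labels modulo $N$.

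We claim that at time $t$ the center has value $z_t$, that leaves $t+1,\ldots,t+N$ have values $z_{t+1-N},\ldots,z_t$, and that the center's queue is $t+1,\ldots,t+N$. For Protocol III and $t\geq1$, the last two entries of this queue are to be interchanged. Suppose this holds at time $t$. The center and leaf $t+1$ prefer each other and have different values, so they gossip and both obtain $z_{t+1}$. The only leaf tied with the center is leaf $t$. The queue rules now give the claim at time $t+1$.

Since $z_t\to0$, we have $\yav=0$. Both $z_t$ and $z_{t-1}$ are entries of $x(t)$, and $|z_t|+|z_{t-1}|$ is at least a positive constant times $\varrho^t$ because $\zeta$ is not real.
\end{pf}

In this example every edge is served once in every $n-1$ steps, which is as often as a star allows. The trouble is that the center only meets leaves whose values are already close to its own. We therefore give up the goal of serving all edges regularly.

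\subsection{A Protocol with Priority Queues}

The two ends of each edge $(i,j)$ keep a common {\em mark} $r_{ij}=r_{ji}$ and opposite {\em allowances} $s_{ij}=-s_{ji}$. All marks and allowances are initially zero. The {\em priority} of $j$ for agent $i$, and the {\em urgency} of agent $i$, are
$$p_{ij}=|x_i-r_{ij}|-s_{ij},\qquad u_i=\max\Big\{0,\;\max_{j\in\N_i}p_{ij}\Big\}.$$
Agent $i$ can compute these without communicating. Its queue is sorted by decreasing priority. Here and below, ties are broken by the agent's private numbering. Whatever the marks and allowances are, the triangle inequality gives
\begin{equation}\label{cert}
|x_i-x_j|\leq p_{ij}+p_{ji}\leq u_i+u_j,\qquad j\in\N_i .
\end{equation}
Thus a large disagreement always makes one of the two agents urgent.

A {\em call} $i\to j$ is a contact initiated by $i$, and its {\em gap} is $g=|x_i-x_j|$. Only agents with $u_i>0$ will make calls. The call is {\em strong} if
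$$g\geq\frac{u_i+u_j}{18},$$
and {\em weak} otherwise. A strong call has $g>0$. Its {\em level} is $\ell=\lfloor\log_2g\rfloor$, and its {\em rank} is the integer
$$3\ell+\big(\lfloor2^{-\ell}x_i\rfloor\bmod3\big).$$
We write $s^+=\max\{s,0\}$.

\medskip
\noindent{\bf Protocol IV:} Time is divided into {\em cycles} of two clock times. Steps 1 and 2 are performed at the first clock time and steps 3 to 5 at the second. All tests and formulas use the values held at the start of the cycle.

\begin{enumerate}
\item {\bf Calls:} If $u_i>0$, agent $i$ calls $i^*$ and sends $(x_i,u_i)$.
\item {\bf Replies:} Agent $j$ sends $(x_j,u_j)$ to each of its callers. If it has received strong calls, it {\em invites} one of highest rank by setting a bit in that reply.
\item {\bf Requests:} If agent $i$'s call was invited, then $i$ requests a gossip with $i^*$, unless $i$ has itself invited a call of higher rank than its own.
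\item {\bf Acceptances:} An agent which has received a request and placed none accepts it, and the two agents gossip.
\item {\bf Mark and allowance updates:} For each weak call $i\to j$, both agents do the following, keeping $r_{ji}=r_{ij}$ and $s_{ji}=-s_{ij}$.
\begin{enumerate}
\item If $u_i+2s_{ij}^+\leq u_j/2$, they set
$$r_{ij}\leftarrow x_i,\qquad s_{ij}\leftarrow\sqrt{(s_{ij}^+)^2+u_i^2/4}.$$
\item Otherwise they set
$$r_{ij}\leftarrow\frac{u_jx_i+u_ix_j}{u_i+u_j},\qquad s_{ij}\leftarrow0 .$$
\end{enumerate}
\end{enumerate}

A weak call plays the part of a virtual gossip in \cite{source}: no value changes on its account, but the edge loses priority. Rule 5a handles a caller whose neighbor is occupied with something much more urgent. The caller receives an allowance so that it will not keep calling, and the neighbor takes over responsibility for the edge.

The protocol is well defined. An agent invites at most one call, so it receives at most one request, and it accepts only if it has placed none. The gossiping pairs are therefore disjoint. It remains to check that step 5 is unambiguous when two agents make weak calls to each other. Suppose that rule 5a applies to $i\to j$. Then $u_j\geq2u_i>0$, so $g<u_j/12$, and
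$$p_{ji}\leq g+|x_i-r_{ij}|+s_{ij}=g+u_i+2s_{ij}<u_j .$$
Hence $j$ is not calling $i$. Mutual weak calls thus both fall under rule 5b, which is symmetric.

\medskip
\noindent{\bf Transmissions required:} The first clock time of a cycle uses at most $n$ calls and $n$ replies. The second uses at most $n$ requests and $n/2$ acceptances. So no clock time needs more than $2n$ transmissions. If a message may hold only one real number, gossip variables and urgencies can be exchanged at separate clock times, which lengthens the cycle from two to three.

\begin{theorem}\label{main}
Let $\A$ be any connected graph, and suppose that all $n$ agents follow Protocol IV. Let $\tau=\min\{nD,\,d/\mu\}$ and $R=\max_iy_i-\min_iy_i$. Then for all $t\geq0$,
$$\|x(t)-\yav\one\|\leq2\left(1-\frac{10^{-6}}{\tau}\right)^t\min\big\{\|y\|,\;10\sqrt n\,R\big\}.$$
\end{theorem}

In particular the protocol cannot deadlock. It brings the error below $\epsilon\|y\|$ in $O(nD\log(2/\epsilon))$ clock times and $O(n^2D\log(2/\epsilon))$ transmissions.

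By Theorem \ref{limits}(a), no protocol satisfies a bound of the form $C(1-1/\tau')^t\|y\|$, with $C$ an absolute constant, for a $\tau'$ of smaller order than $1/\mu$. So Theorem \ref{main} is optimal on every graph of bounded degree and, by part (b), in the worst case for every $n$ and $D\geq2$. By part (c), on paths even the asymptotic rate $1-\Theta(1/n^2)$ cannot be improved.

To prove Theorem \ref{main}, we construct a Lyapunov function. For each ordered pair of neighbors $(i,j)$, let
$$h_{ji}=\max\{p_{ji},\,u_j/3\},\qquad \phi_{ij}=180\big(h_{ji}^2+(s_{ji}^+)^2\big)-4(s_{ij}^+)^2 .$$
The quantity $\phi_{ij}$ is a reserve which will pay for weak calls from $i$ to $j$. Its essential feature is that it does not depend on $x_i$. Since $s_{ij}\leq p_{ji}$, we have
\begin{equation}\label{size}
s_{ij}^+\leq h_{ji}\leq u_j,\qquad\text{and hence}\qquad0\leq\phi_{ij}\leq180(u_i^2+u_j^2).
\end{equation}
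Call nonnegative weights $w_1,\ldots,w_n$ {\em admissible} if $\sum_{i\in\N_j}w_i\leq1$ for every $j$. Given such weights, define
$$U=\sum_iw_iu_i^2,\qquad\Phi=\sum_iw_i\sum_{j\in\N_i}\phi_{ij},\qquad W=32000\,V+\Phi .$$
The weights are used only in the analysis.

Consider one cycle. Unadorned symbols refer to its start and primed symbols to its end. A hat refers to the intermediate state in which the marks and allowances have been updated but $x$ has not.

\begin{proposition}\label{lyap}
For any admissible weights, $W'\leq W-U$.
\end{proposition}

The proof rests on three lemmas, which deal with strong calls, weak calls and gossips.

\begin{lemma}\label{strong}
Let $\mathcal{S}$ be the set of agents making strong calls. Then $\sum_{i\in\mathcal{S}}w_iu_i^2\leq18144\,(V-V')$.
\end{lemma}

\begin{lemma}\label{weak}
For every ordered pair of neighbors $(i,j)$, we have $\hat h_{ji}\leq h_{ji}$ and $\hat\phi_{ij}\leq\phi_{ij}$. If $i\to j$ is a weak call, then $\hat\phi_{ij}\leq\phi_{ij}-u_i^2$.
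\end{lemma}

\begin{lemma}\label{move}
For every ordered pair of neighbors $(i,j)$, we have $\phi_{ij}'\leq\hat\phi_{ij}+13140\,(x_j'-x_j)^2$.
\end{lemma}

\begin{pf}{Lemma \ref{strong}}
Each agent makes at most one call and invites at most one. The invited calls thus form vertex-disjoint directed paths and directed circuits, possibly of length two.

Consecutive invited calls $a\to i$ and $i\to j$ have different ranks. This is clear if their levels differ. If both have level $\ell$, then $1\leq2^{-\ell}|x_a-x_i|<2$. The integers $\lfloor2^{-\ell}x_a\rfloor$ and $\lfloor2^{-\ell}x_i\rfloor$ then differ by $1$ or $2$, so they are distinct modulo $3$.

Say that an invited call is a {\em peak} if it outranks its predecessor and its successor, where these exist. If $i\to j$ is a peak, then in step 3 agent $i$ places a request and agent $j$ does not. So every peak results in a gossip.

Starting from any invited call, move to an adjacent invited call of higher rank for as long as possible, and assign the starting call to the peak which is reached. The calls assigned to a given peak lie on two runs of strictly decreasing rank, one on each side of it. Apart from the peak itself, they include at most two calls of each lower rank. If the peak has level $\ell$ and gap $g$, there are thus at most five of level $\ell$ and at most six of each lower level. Writing $\ell(e)$ for the level of a call $e$, the sum of $4^{\ell(e)+1}$ over these calls is at most
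$$4^{\ell+1}\Big(5+6\sum_{k\geq1}4^{-k}\Big)=28\cdot4^\ell\leq28g^2 .$$
By (\ref{drop}), the sum of $4^{\ell(e)+1}$ over all invited calls is at most $56(V-V')$.

Finally, let $i\to j$ be a strong call, and let $e$ be the call invited by $j$. The level of $i\to j$ is at most $\ell(e)$, so $u_i\leq18|x_i-x_j|\leq18\cdot2^{\ell(e)+1}$. The callers of $j$ have total weight at most $1$. Summing over $j$ gives the lemma, since $18^2\cdot56=18144$.
\end{pf}

\begin{pf}{Lemma \ref{weak}}
Let $i\to j$ be a weak call with gap $g$. We first show that
\begin{equation}\label{third}
\hat p_{ij}\leq u_i/3,\qquad\hat p_{ji}\leq u_j/3 .
\end{equation}
Under rule 5a, $\hat p_{ij}=-\hat s_{ij}\leq0$. Also $g<u_j/12$ and $\hat s_{ij}\leq s_{ij}^++u_i/2\leq u_j/4$, so $\hat p_{ji}=g+\hat s_{ij}\leq u_j/3$. Under rule 5b, $\hat p_{ij}=u_ig/(u_i+u_j)\leq u_i/18$, and likewise $\hat p_{ji}\leq u_j/18$. This proves (\ref{third}).

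Edges which carry no weak call keep their priorities and allowances. It follows that $\hat u_b\leq u_b$ for every agent $b$, and that $\hat h_{ba}\leq h_{ba}$ for all neighbors $a,b$. In particular $\hat\phi_{ab}\leq\phi_{ab}$ if the edge $(a,b)$ carries no weak call. For the weak call $i\to j$, (\ref{third}) gives $\hat h_{ij}\leq u_i/3$ and $\hat h_{ji}\leq u_j/3$. It remains to estimate $\hat\phi_{ji}$ and $\hat\phi_{ij}$.

Consider $\phi_{ji}$ first. Since $i$ calls $j$, we have $h_{ij}=p_{ij}=u_i$. Under either rule $(\hat s_{ij}^+)^2\leq(s_{ij}^+)^2+u_i^2/4$, and $s_{ji}^+\leq u_i$ by (\ref{size}). Therefore
$$\hat\phi_{ji}-\phi_{ji}\leq180\Big(\frac19-1+\frac14\Big)u_i^2+4u_i^2\leq0 .$$

Now consider $\phi_{ij}$. Under rule 5a, $\hat h_{ji}\leq h_{ji}$, $\hat s_{ji}^+=0$ and $4(\hat s_{ij}^+)^2=4(s_{ij}^+)^2+u_i^2$. Hence $\hat\phi_{ij}\leq\phi_{ij}-u_i^2$.

Under rule 5b, put $z=u_i+2s_{ij}^+$. Then $u_i\leq z$ and $u_j<2z$, so $g<z/6$. Using $s_{ij}=s_{ij}^+-s_{ji}^+$,
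$$h_{ji}\geq p_{ji}\geq|x_i-r_{ij}|-g+s_{ij}=u_i+2s_{ij}-g=z-2s_{ji}^+-g .$$
The nonnegative numbers $\alpha=h_{ji}-u_j/3$ and $\beta=s_{ji}^+$ thus satisfy
$$\alpha+2\beta\geq z-\frac z6-\frac{2z}3=\frac z6 .$$
Consequently $\alpha^2+\beta^2\geq(\alpha+2\beta)^2/5\geq z^2/180$. Moreover $h_{ji}^2-\hat h_{ji}^2\geq h_{ji}^2-u_j^2/9\geq\alpha^2$, and the new allowances are zero. We conclude that
$$\phi_{ij}-\hat\phi_{ij}\geq180(\alpha^2+\beta^2)-4(s_{ij}^+)^2\geq z^2-4(s_{ij}^+)^2\geq u_i^2 .$$
\end{pf}

\begin{pf}{Lemma \ref{move}}
Let $\xi=|x_j'-x_j|$. Between the intermediate and final states, the allowances are fixed and each priority of agent $j$ changes by at most $\xi$. So $h_{ji}'\leq\hat h_{ji}+\xi$, which settles the case $\xi=0$. If $\xi>0$, then $j$ is one end of a strong call with gap $2\xi$, and therefore $u_j\leq36\xi$. By Lemma \ref{weak} and (\ref{size}), $\hat h_{ji}\leq u_j\leq36\xi$. Thus $(h_{ji}')^2\leq\hat h_{ji}^2+73\xi^2$, and $180\cdot73=13140$.
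\end{pf}

\begin{pf}{Proposition \ref{lyap}}
Every agent with $u_i>0$ makes exactly one call, which is either strong or weak. By Lemma \ref{weak}, $\hat\Phi\leq\Phi-\sum_{i\notin\mathcal{S}}w_iu_i^2$. By Lemma \ref{move}, admissibility and (\ref{drop}), $\Phi'\leq\hat\Phi+13140(V-V')$. Combining these with Lemma \ref{strong},
$$\Phi'\leq\Phi-U+31284\,(V-V').$$
Since $V'\leq V$, the proposition follows.
\end{pf}

\subsubsection{Convergence Rate}

Two more lemmas are needed. The first compares $W$ with $U$. The second shows that the zero initial marks do no harm when the initial values are all far from zero.

\begin{lemma}\label{weights}
There are admissible weights, depending only on $\A$, such that $W\leq2\cdot10^5\,\tau\,U$ in every state.
\end{lemma}

\begin{pf}{Lemma \ref{weights}}
For any admissible weights, (\ref{size}) gives
\begin{equation}\label{Phi}
\Phi\leq180\Big(d\,U+\sum_ju_j^2\Big).
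\end{equation}

Suppose that $\tau=nD$. Fix a shortest path $P_{ab}$ for each pair $a<b$, and let $w_i$ be the number of these paths containing $i$, divided by $3\binom n2$. No vertex has more than three neighbors on a shortest path, so the weights are admissible. Each vertex is an endpoint of $n-1$ paths, so $w_i\geq2/(3n)$, and (\ref{Phi}) yields $\Phi\leq450nU$. By (\ref{cert}) and the Cauchy--Schwarz inequality,
$$(x_a-x_b)^2\leq D\sum_{(i,j)\in P_{ab}}(u_i+u_j)^2\leq4D\sum_{i\in P_{ab}}u_i^2 .$$
Summing over all pairs, $V\leq\frac{4D}{n}\cdot3\binom n2U\leq6nDU$. Hence $W\leq192450\,nDU$.

Suppose instead that $\tau=d/\mu$. The weights $w_i=1/d$ are admissible, and (\ref{Phi}) yields $\Phi\leq360\,dU$. By (\ref{mu}) and (\ref{cert}),
$$\mu V\leq\max_{\M}\frac12\sum_{(i,j)\in\M}(u_i+u_j)^2\leq\sum_iu_i^2=dU .$$
Since $\mu\leq1$, we obtain $W\leq32360\,(d/\mu)U$.
\end{pf}

\begin{lemma}\label{start}
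If $M=\max_i|y_i|$ exceeds $10R$, then after $d$ cycles $u_i\leq2R$ for all $i$.
\end{lemma}

\begin{pf}{Lemma \ref{start}}
All gossip variables stay in the interval $J=[\min_iy_i,\max_iy_i]$, so $M-R\leq|x_i|\leq M$ at all times. Call an edge {\em fresh} if step 5 has not yet been applied to it. We show by induction that every other edge has $r_{ij}\in J$ and $|s_{ij}|\leq R$.

Suppose this holds at the start of a cycle. Then $p_{ij}\leq2R$ on edges which are not fresh, while $p_{ij}=|x_i|>9R$ on fresh edges. An agent $i$ incident on a fresh edge therefore calls along a fresh edge, say $(i,j)$, and $u_i=|x_i|$, $u_j=|x_j|$. This call is weak, because $u_i+u_j>18R$. It falls under rule 5b, because $u_i>M/2\geq u_j/2$.

Both rules place the mark in $J$, and rule 5b sets the allowance to zero. Rule 5a is applied only to edges which are not fresh, and it gives $0\leq\hat s_{ij}\leq s_{ij}^++u_i/2$. If $s_{ij}\geq0$, this is at most $s_{ij}+u_i=|x_i-r_{ij}|\leq R$. If $s_{ij}<0$, it is at most $u_i/2\leq R$. The induction is complete.

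In each cycle, every agent which has a fresh edge loses at least one. After $d$ cycles none is left, and all priorities are at most $2R$.
\end{pf}

We can now prove the main theorem.

\begin{pf}{Theorem \ref{main}}
Use the weights of Lemma \ref{weights}, and write $V_k$ and $W_k$ for the values of $V$ and $W$ after $k$ cycles. Put $\rho=1-1/(2\cdot10^5\tau)$ and $B=\min\{\|y\|,10\sqrt nR\}$. By Proposition \ref{lyap} and Lemma \ref{weights}, $W_{k+1}\leq\rho W_k$. By (\ref{size}), $V_k\leq W_k/32000$. We claim that
\begin{equation}\label{Vk}
V_k\leq2\rho^kB^2,\qquad k\geq0 .
\end{equation}

Initially $\phi_{ij}=180y_j^2$ and $V_0\leq\|y\|^2$, so $W_0\leq32180\|y\|^2$. This proves (\ref{Vk}) when $B=\|y\|$.

Otherwise $\|y\|>10\sqrt nR$, and Lemma \ref{start} applies. After $d$ cycles, (\ref{size}) gives $\phi_{ij}\leq1440R^2$, and hence $\Phi\leq1440nR^2$. Since $V\leq nR^2$ at all times, $W_d\leq33440nR^2$. Thus $V_k\leq2\rho^{k-d}nR^2$ for $k\geq d$, and the same bound is trivial for $k<d$. As $d\leq\tau$, we have $\rho^d\geq\frac12$, and (\ref{Vk}) follows.

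Finally, $V(t)=V_{\lfloor t/2\rfloor}$. Therefore
$$\|x(t)-\yav\one\|\leq\sqrt2\,\rho^{(t-1)/4}B\leq2\rho^{t/4}B,$$
and $\rho^{1/4}\leq1-1/(8\cdot10^5\tau)\leq1-10^{-6}/\tau$.
\end{pf}

\subsection{The Dependence on Degree}

In view of Theorem \ref{limits}(a), one might hope to replace $\tau$ by $1/\mu$ on every graph. This is impossible for protocols like those considered here. By a {\em single-call protocol} we mean a deterministic protocol with the following properties. All agents run the same program, whose inputs are the agent's initial value and its private numbering of its neighbors. At each clock time each agent selects at most one neighbor, and all transmissions and gossips at that time take place along selected edges. Memory and message length are unrestricted. Protocols II, III and IV are single-call protocols.

\begin{theorem}\label{degree}
Let $\A$ be the complete graph on an even number $n$ of vertices. Then $\mu\geq\frac12$. Nevertheless, for every single-call protocol there are private numberings and initial values $y_i=\pm1$ with $\yav=0$ such that $x(t)=y$ for all $t\leq(n-2)/4$.
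\end{theorem}

\begin{pf}{Theorem \ref{degree}}
A uniformly random perfect matching contains each edge with probability $1/(n-1)$. For a unit vector $f\perp\one$ we have $\sum_{i<j}(f_i-f_j)^2=n$. Hence $\mu\geq n/(2(n-1))\geq\frac12$.

Split the agents into two halves of size $k=n/2$, with initial values $1$ and $-1$. Identify each half with $\mathbb{Z}_k$. For each half we construct, as the protocol runs, a partial injection $\pi$ from $\{1,\ldots,n-1\}$ to $\mathbb{Z}_k\setminus\{0\}$ whose range is closed under negation. Neighbor number $a$ of agent $i$ is declared to be agent $i+\pi(a)$ of the same half.

Suppose that all agents of a half are in the same state, as they are initially. They then all select the same number $a$, if they select any. If $\pi(a)$ is undefined, set it equal to an unused element $\sigma$. If $-\sigma\neq\sigma$, also assign $-\sigma$ to another unused number. The selected edges lie within the half, and translations of $\mathbb{Z}_k$ preserve them and the numbers at both of their ends. The agents of the half therefore remain in a common state.

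Each clock time uses up at most two of the $k-1$ nonzero elements, so the construction can be continued for $\lfloor(k-1)/2\rfloor$ clock times. Complete the numberings arbitrarily. During these times no edge between the halves is selected, so no value changes.
\end{pf}

Thus the factor $d$ in Theorem \ref{main} cannot be replaced by any function of smaller order. The same example shows that the term $nD$ is optimal for single-call protocols in the remaining case $D=1$.

\section{Concluding Remarks}

Deterministic request-based gossiping, without identifiers or broadcasting, can attain the time constant $O(nD)$, and in the worst case no gossiping protocol does better. The constant $10^{-6}$ comes from crude estimates, so the guarantee is numerically better than (\ref{old}) only for large networks. The analysis assumes exact arithmetic and synchronized, reliable transmissions. It bounds the error directly and gives no bound on the time between services of an edge; in particular it does not settle the question in \cite{source} about that time for Protocol II. We also do not know whether the optimal rate can be reached when an agent stores nothing but its gossip variable and the order of its queue.

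\end{document}
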